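\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp gradient estimates in arbitrary domains]{Sharp gradient estimates for bounded harmonic functions in arbitrary domains of $\mathbf{R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Schwarz--Pick lemma for harmonic functions and mappings in an arbitrary domain $\Omega\subset\R^n$, $n\ge3$. The role of the conformal radius is played by the harmonic radius $r_\Omega$. If $U$ is a harmonic mapping of $\Omega$ into a Euclidean unit ball, then the Hilbert--Schmidt norm of its differential is at most $2/r_\Omega$ for $n=3$, and at most $\sqrt{n(1-|U|^2)}/r_\Omega$ for $n\ge4$. If $u$ is harmonic and $0<u<1$, then $|\nabla u^{1/(n-2)}|\le1/r_\Omega$. All these constants are the best possible.
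\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

We are concerned with optimal pointwise bounds for the gradient of a bounded harmonic function in a domain of arbitrary shape. Let us begin with what is known in the plane and in the ball.

If $u$ is harmonic in the unit disk and $|u|<1$, then $|\nabla u(z)|\le\frac4\pi(1-|z|^2)^{-1}$; see \cite{Col}. Refinements which involve the value $u(z)$ were found by Kalaj and Vuorinen \cite{KV} and by Chen \cite{Chen}. The Riemann mapping carries the estimate to every simply connected domain $\Omega\ne\R^2$, where it reads
\begin{equation}\label{plane}
|\nabla u(z)|\le\frac4\pi\,\frac1{r_\Omega(z)},
\end{equation}
$r_\Omega$ being the conformal radius. So in the plane the disk settles the problem for a large class of domains.

In the space there is no Riemann mapping, and even the ball $\B^n$ is difficult. Khavinson \cite{Kh} found the optimal bound for the radial derivative in $\B^3$, and conjectured that it holds for the whole gradient. The half--space version of the conjecture was proved by Kresin and Maz'ya \cite{KM}. In the ball it was proved by Markovi\'c \cite{Mar} near the boundary, by Kalaj \cite{Kal} for $n=4$, by Melentijevi\'c \cite{Mel} for $n=3$, and by Liu \cite{Liu1} for all $n$. These results lead to the following analogue of \eqref{plane} for real harmonic $u$ with $|u|<1$ in $\B^n$ (see \cite{Liu2}):
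\begin{equation}\label{liu}
|\nabla u(x)|\le\frac{L_n}{1-|x|^2},\qquad L_3=\frac8{3\sqrt3},\qquad L_n=\frac{2|\B^{n-1}|}{|\B^n|}\quad(n\ge4).
\end{equation}
Vector--valued versions in the ball are given in \cite{CH,XYH}.

All these proofs rest on the explicit Poisson kernel. For other domains one has estimates in terms of the distance $d(x)$ to the boundary; see \cite{PW,KM2}. They come from comparison with a ball or a half--space, and in general they do not even give the right order of magnitude. For instance, removing one point near $x$ makes $d(x)$ as small as we please and does not change the class of bounded harmonic functions. In this paper we find the sharp form of \eqref{plane} for all domains of $\R^n$, $n\ge 3$. To our knowledge no such result was available in any of these dimensions.

Throughout, $n\ge3$ and $\Omega\subset\R^n$ is a domain whose complement is not polar (otherwise bounded harmonic functions are constant). We assume nothing about its size, topology or boundary. Write its Green function as
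\[
G_\Omega(x,y)=|x-y|^{2-n}-h_\Omega(x,y).
\]
The function $h_\Omega(x,\cdot)$ is positive and harmonic in $\Omega$. The \emph{harmonic radius} of $\Omega$ at $x$ is
\[
r_\Omega(x)=h_\Omega(x,x)^{-1/(n-2)}.
\]
This is the standard counterpart of the conformal radius; see Hersch \cite{Her} and the survey of Bandle and Flucher \cite{BF}. It satisfies $r_\Omega(x)\ge d(x)$, it does not feel polar sets, and the metric $|dx|/r_\Omega(x)$ is M\"obius invariant. For the unit ball and for its exterior we have
\begin{equation}\label{ball}
h_\Omega(x,y)=\bigl(1-2\ip xy+|x|^2|y|^2\bigr)^{(2-n)/2},\qquad r_\Omega(x)=\bigl|1-|x|^2\bigr|.
\end{equation}

For a mapping $U=(u_1,\dots,u_m)$ put $\|\nabla U\|^2=\sum_i|\nabla u_i|^2$. The case $m=1$ is that of real--valued functions. Our main result is the following.

\begin{theorem}\label{main}
Let $U:\Omega\to\B^m$ be harmonic and let $x\in\Omega$.

{\rm(a)} If $n=3$, then
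\begin{equation}\label{three}
\|\nabla U(x)\|\le\frac2{r_\Omega(x)}.
\end{equation}
The constant $2$ is the best possible for every $m\ge1$.

{\rm(b)} If $n\ge4$, then
\begin{equation}\label{four}
\|\nabla U(x)\|\le\sqrt n\;\frac{\sqrt{1-|U(x)|^2}}{r_\Omega(x)}.
\end{equation}
The constant $\sqrt n$ is the best possible for $m\ge n$. If $n=4$, it is the best possible for every $m\ge1$.
\end{theorem}

Thus the supremum of $r_\Omega\|\nabla U\|$ over all domains and all harmonic mappings into unit balls equals $\max\{2,\sqrt n\}$. For $n\ge4$ it is attained in the ball. For $n=3$ the ball is not extremal, and the supremum is approached far away from a small obstacle.

For real--valued functions there is a sharp estimate in every dimension.

\begin{theorem}\label{real}
Let $u:\Omega\to(0,1)$ be harmonic and put $b=u^{1/(n-2)}$. Then
\begin{equation}\label{b1}
|\nabla b(x)|\le\frac1{r_\Omega(x)},\qquad x\in\Omega.
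\end{equation}
If $n\ge4$, then moreover
\begin{equation}\label{b2}
|\nabla b(x)|\le\frac{\sqrt{1-b(x)^2}}{r_\Omega(x)}.
\end{equation}
In neither inequality can the right side be multiplied by a constant less than $1$. If $1/(n-2)$ is replaced by a smaller positive exponent, then \eqref{b1} fails with any constant.
\end{theorem}

For $n\ge4$ both theorems follow from estimates for functions in harmonic Hardy spaces. For a subharmonic function $f$ in $\Omega$, let $[f]$ be its least harmonic majorant ($[f]=+\infty$ if there is none).

\begin{theorem}\label{hardy}
Let $n\ge4$ and let $u$ be a real harmonic function in $\Omega$. Then everywhere in $\Omega$
\begin{equation}\label{var}
r_\Omega^2\,|\nabla u|^2\le n\bigl([u^2]-u^2\bigr).
\end{equation}
If $u>0$ and $p=n/(n-2)$, then also
\begin{equation}\label{crit}
r_\Omega^2\,|\nabla u|^2\le(n-2)^2\,u^{2-p}\bigl([u^p]-u^p\bigr).
\end{equation}
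Both constants are the best possible.
\end{theorem}

We also describe the extremal mappings in \eqref{four}.

\begin{theorem}\label{equal}
Let $U:\Omega\to\B^m$ be harmonic and $x\in\Omega$. Suppose that $n\ge5$, or that $n=4$ and $\nabla U(x)$ has rank at least two. Then equality holds in \eqref{four} if and only if $\Omega$ is a ball $B(x,r)$ with a relatively closed polar set removed, and
\[
U(y)=a+A(y-x)/r,\qquad A^Ta=0,\quad A^TA=(1-|a|^2)I.
\]
\end{theorem}

\begin{corollary}
Let $n\ge4$.

{\rm(i)} If $u:\Omega\to(0,1)$ is harmonic, then $\arcsin u^{1/(n-2)}$ is $1$--Lipschitz with respect to the metric $|dx|/r_\Omega(x)$.

{\rm(ii)} If $U:\Omega\to\B^n$ is harmonic, then $|\det\nabla U(x)|\le r_\Omega(x)^{-n}$. Equality holds only if, up to a polar set, $\Omega$ is a ball with center $x$ and $U$ is a similarity of it onto $\B^n$.
\end{corollary}

\begin{proof}
For (i), integrate \eqref{b2} along curves. For (ii), combine \eqref{four} with $|\det\nabla U|\le(\|\nabla U\|^2/n)^{n/2}$. In the case of equality $\nabla U(x)$ has rank $n$ and $U(x)=0$, so Theorem~\ref{equal} applies.
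\end{proof}

\begin{remark}
The constants above are optimal in the class of all domains. For real functions in the ball itself the constant $L_n$ of \eqref{liu} is smaller. Theorem~\ref{main}(a) shows that the passage from $\B^3$ to arbitrary domains raises it exactly from $8/(3\sqrt3)$ to $2$. For $n\ge4$ we do not determine the least $C_n$ such that $r_\Omega|\nabla u|\le C_n\sup|u|$ for all $\Omega$ and all real harmonic $u$. By \eqref{four} it lies between $L_n$ and $\sqrt n$, and the ratio of these two numbers is less than $\sqrt{\pi/2}$.
\end{remark}

The proofs use no formula for the Poisson kernel. We apply the Cauchy formula for the field $\nabla u$, known from Clifford analysis \cite{BDS}, on the level surfaces of the function
\[
t(y)=|y-x|\,h_\Omega(x,y)^{1/(n-2)},
\]
which replaces the modulus of the Riemann mapping. The regular parts of the Green functions of the domains $\{t<s\}$ are constant multiples of $h_\Omega(x,\cdot)$, and this lets us control the averages over these surfaces by $r_\Omega(x)$. The average is then estimated by an inequality of Picone type for $n=3$, and by Green's formula for $n\ge4$. The scheme is in the spirit of the length--area method and of harmonic transplantation \cite{Her}. For standard facts on Green functions and polar sets we refer to \cite{AG}.

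\section{The technical lemmas}

In \S\S2.1--2.3, $D$ is a bounded domain with smooth boundary and $0\in D$. Harmonic functions in $D$ are assumed to be smooth in $\overline D$. We write
\[
\sigma=|\partial\B^n|,\qquad c=(n-2)\sigma,\qquad\beta=\frac2{n-2},\qquad\Gamma(y)=|y|^{2-n},
\]
and $h=h_D(0,\cdot)$, $G=\Gamma-h$, $r=r_D(0)$. Thus $h>0$ in $\overline D$ and $h(0)^\beta=r^{-2}$. If $\omega$ is the harmonic measure of $D$ at $0$, then $d\omega=c^{-1}|\nabla G|\,dS$, and
\begin{equation}\label{green}
\int_{\partial D}f\,d\omega-f(0)=\frac1c\int_DG\,\Delta f\,dy,\qquad f\in C^2(\overline D).
\end{equation}

\subsection{The level surfaces}
Put $t(y)=|y|h(y)^{1/(n-2)}$. This function is Lipschitz in $\overline D$ and smooth away from $0$, and
\begin{equation}\label{Gt}
G=\Gamma\,(1-t^{n-2}),\qquad t/|y|=h^{\beta/2}.
\end{equation}
Hence $t(0)=0$, $0<t<1$ in $D\setminus\{0\}$, and $t=1$ on $\partial D$. By Sard's theorem, almost every $s\in(0,1)$ is a regular value of $t$.

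\begin{lemma}\label{level}
Let $s\in(0,1)$ be a regular value of $t$. Then $D_s=\{t<s\}$ is a smooth domain, and its Green function with pole $0$ is $G_s=\Gamma-s^{2-n}h$. Let $\omega_s$ be its harmonic measure at $0$. For all nonnegative Borel functions $\varphi$ and $f$ we have
\begin{equation}\label{coarea}
\int_D\varphi(t)\,f\,\Gamma\,|\nabla t|^2\,dy=\sigma\int_0^1s\,\varphi(s)\Bigl(\int_{\partial D_s}f\,d\omega_s\Bigr)ds.
\end{equation}
\end{lemma}

\begin{proof}
The function $G_s=\Gamma\,(1-(t/s)^{n-2})$ is harmonic in $D\setminus\{0\}$, is positive exactly in $D_s$, and vanishes on $\partial D_s$. By the maximum principle every component of $D_s$ contains $0$. So $D_s$ is connected and $G_s$ is its Green function. On $\partial D_s$ we have $|\nabla G_s|=(n-2)\Gamma|\nabla t|/s$, whence
\[
d\omega_s=\frac{\Gamma|\nabla t|}{\sigma s}\,dS.
\]
Now \eqref{coarea} is the coarea formula.
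\end{proof}

\subsection{A representation of the gradient}
For a unit vector $e$ and $y,\xi\in\R^n$ let
\[
T_e(y,\xi)=\ip ye\xi+\ip y\xi e-\ip e\xi y.
\]
Expanding the square gives
\begin{equation}\label{gram}
|T_e(y,\xi)|^2=|y|^2|\xi|^2-|y\wedge\xi\wedge e|^2\le|y|^2|\xi|^2,
\end{equation}
where $|y\wedge\xi\wedge e|^2$ is the Gram determinant of the three vectors.

\begin{lemma}\label{cauchy}
Let $u$ be harmonic in $D$, and let $q\ge0$ be continuous on $[0,1]$ with $\int_0^1q=1$. Then
\begin{equation}\label{rep}
\sigma\,\partial_eu(0)=\int_Dq(t)\,\ip{\nabla u}{T_e(y,\nabla t)}\,|y|^{-n}\,dy.
\end{equation}
In particular,
\begin{equation}\label{rep2}
\sigma|\nabla u(0)|\le\int_Dq(t)\,|\nabla t|\,|\nabla u|\,|y|^{1-n}\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Consider the field $X=\ip ye\nabla u+(\partial_eu)\,y-\ip y{\nabla u}e$. Since $\Delta u=0$,
\[
\dv X=\partial_eu+\bigl(n\,\partial_eu+\ip y{\nabla\partial_eu}\bigr)-\bigl(\partial_eu+\ip y{\nabla\partial_eu}\bigr)=n\,\partial_eu.
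\]
Also $\ip Xy=|y|^2\partial_eu$. Therefore $\dv(|y|^{-n}X)=0$ for $y\ne0$.

Let $Q(s)=\int_s^1q$, and apply the divergence theorem to $Q(t)|y|^{-n}X$ in $D\setminus\overline{B(0,\varepsilon)}$. As $Q(t)=0$ on $\partial D$, we get
\[
\int_{D\setminus B(0,\varepsilon)}q(t)\ip X{\nabla t}|y|^{-n}dy=\varepsilon^{1-n}\int_{|y|=\varepsilon}Q(t)\,\partial_eu\,dS.
\]
The right side tends to $\sigma\,\partial_eu(0)$ as $\varepsilon\to0$. Since $\ip X\xi=\ip{\nabla u}{T_e(y,\xi)}$, this proves \eqref{rep}. Inequality \eqref{rep2} follows from \eqref{gram}.
\end{proof}

\subsection{Energy estimates}
We first treat $n=3$. The next lemma is a form of the classical argument of Picone. The exact value of its constant is essential for us.

\begin{lemma}\label{picone}
Let $U:\overline D\to\B^m$ be harmonic in $D$, and let $\eta\in C^1(\overline D)$ vanish on $\partial D$. Then
\[
\frac{\pi^2}4\int_D\eta^2\|\nabla U\|^2\,dy\le\int_D|\nabla\eta|^2\,dy.
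\]
\end{lemma}

\begin{proof}
The function $\Phi(z)=\cos(\pi|z|/2)$ is smooth and positive in $\B^m$. The eigenvalues of its Hessian are $-\frac{\pi^2}4\Phi(z)$ in the radial direction and $-\frac\pi{2|z|}\sin(\pi|z|/2)$ in the others. Since $\tan\theta\ge\theta$ on $[0,\pi/2)$, none of them exceeds $-\frac{\pi^2}4\Phi(z)$. So $v=\Phi\circ U$ is positive in $\overline D$ and satisfies $-\Delta v\ge\frac{\pi^2}4\|\nabla U\|^2v$. Multiplying by $\eta^2/v$ and integrating by parts, we obtain
\[
\frac{\pi^2}4\int_D\eta^2\|\nabla U\|^2\le\int_D\ip{\nabla v}{\nabla(\eta^2/v)}=\int_D|\nabla\eta|^2-\int_D\Bigl|\nabla\eta-\frac\eta v\nabla v\Bigr|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{dim3}
If $n=3$ and $U:\overline D\to\B^m$ is harmonic in $D$, then $\|\nabla U(0)\|\le2/r$.
\end{lemma}

\begin{proof}
Here $t=|y|h$, $\sigma=4\pi$ and $h(0)=1/r$. Take $f=|y|^{-1}=h/t$ in \eqref{coarea}. As $h$ is harmonic, $\int f\,d\omega_s=h(0)/s$, and so
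\begin{equation}\label{flux}
\int_D\varphi(t)\frac{|\nabla t|^2}{|y|^2}\,dy=\frac{4\pi}r\int_0^1\varphi(s)\,ds.
\end{equation}
Put
\[
\chi=\sin\pi t,\qquad\eta=\chi\,\Gamma=\frac{\sin(\pi|y|h)}{|y|}.
\]
The function $\eta$ is smooth in $\overline D$, the origin included, and vanishes on $\partial D$. Since $\Delta\Gamma=0$ for $y\ne0$, we have there
\[
|\nabla\eta|^2=\Gamma^2|\nabla\chi|^2+\dv(\chi^2\,\Gamma\,\nabla\Gamma).
\]
The field $\chi^2\Gamma\nabla\Gamma$ vanishes on $\partial D$, and its flux through the sphere $|y|=\varepsilon$ is $O(\varepsilon)$. Hence, by \eqref{flux},
\[
\int_D|\nabla\eta|^2dy=\pi^2\int_D\cos^2(\pi t)\frac{|\nabla t|^2}{|y|^2}\,dy=\frac{2\pi^3}r.
\]
Lemma~\ref{picone} now gives
\begin{equation}\label{en3}
\int_D\eta^2\|\nabla U\|^2dy\le\frac{8\pi}r.
\end{equation}

Apply \eqref{rep2} with $q(s)=2\sin^2\pi s$ to each component $u_i$ of $U$. By the Cauchy--Schwarz inequality and \eqref{flux},
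\[
16\pi^2|\nabla u_i(0)|^2\le\int_Dq(t)\frac{|\nabla t|^2}{|y|^2}\,dy\int_Dq(t)\frac{|\nabla u_i|^2}{|y|^2}\,dy=\frac{8\pi}r\int_D\eta^2|\nabla u_i|^2dy.
\]
Summing over $i$ and using \eqref{en3}, we find $16\pi^2\|\nabla U(0)\|^2\le64\pi^2/r^2$.
\end{proof}

Now let $n\ge4$, so that $0<\beta\le1$. From here on we fix
\[
q(s)=\frac{2n}{n-2}\,s\,(1-s^{n-2}),\qquad\int_0^1q(s)\,ds=1.
\]

\begin{lemma}\label{weight}
Let $n\ge4$ and let $u$ be harmonic in $D$. Let $w$ be a positive continuous function in $\overline D$ such that $h^\beta w$ is superharmonic in $D$. Then
\begin{equation}\label{wt}
r^2|\nabla u(0)|^2\le\frac{2n}c\,w(0)\int_DG\,\frac{|\nabla u|^2}w\,dy.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Gt}, $q(t)|y|^{1-n}=\frac{2n}{n-2}Gh^{\beta/2}$. Thus \eqref{rep} becomes
\[
c\,\partial_eu(0)=2n\int_DG\,h^{\beta/2}\,\frac{\ip{\nabla u}{T_e(y,\nabla t)}}{|y|}\,dy,
\]
and the Cauchy--Schwarz inequality gives
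\begin{equation}\label{cs}
(\partial_eu(0))^2\le\frac{2n}c\,M\int_DG\,\frac{|\nabla u|^2}w\,dy,
\end{equation}
where
\[
M=\frac{2n}c\int_DG\,h^\beta w\,\frac{|T_e(y,\nabla t)|^2}{|y|^2}\,dy.
\]
By \eqref{gram}, \eqref{Gt} and \eqref{coarea},
\begin{equation}\label{M}
M=\int_0^1q(s)\Bigl(\int h^\beta w\,d\omega_s\Bigr)ds-\frac{2n}c\int_DG\,h^\beta w\,\frac{|y\wedge\nabla t\wedge e|^2}{|y|^2}\,dy.
\end{equation}
Since $h^\beta w$ is superharmonic, the inner integral in the first term is at most $h(0)^\beta w(0)$. So $M\le w(0)/r^2$ for every $e$, and \eqref{wt} follows.
\end{proof}

For the case of equality we need the remainder when $w=1$. Let $\kappa=c^{-1}\int_{1/2}^1q$ and
\begin{equation}\label{E}
\begin{split}
E_D(e)={}&\kappa\beta(1-\beta)\int_D(\Gamma-2^{n-2}h)_+\,h^{\beta-2}|\nabla h|^2\,dy\\
&+\frac{2n}c\int_DG\,h^\beta\,\frac{|y\wedge\nabla t\wedge e|^2}{|y|^2}\,dy.
\end{split}
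\end{equation}

\begin{lemma}\label{rem}
Let $n\ge4$ and let $u$ be harmonic in $D$. Then $0\le E_D(e)\le r^{-2}$ and
\[
(\partial_eu(0))^2\le n\bigl(r^{-2}-E_D(e)\bigr)\Bigl(\int_{\partial D}u^2d\omega-u(0)^2\Bigr).
\]
\end{lemma}

\begin{proof}
Formula \eqref{green} in $D_s$ gives
\[
\int h^\beta d\omega_s=r^{-2}-\frac{\beta(1-\beta)}c\int_D(\Gamma-s^{2-n}h)_+\,h^{\beta-2}|\nabla h|^2dy.
\]
The last integral is nonnegative and nondecreasing in $s$. Hence \eqref{M} with $w=1$ gives $0\le M\le r^{-2}-E_D(e)$. It remains to use \eqref{cs}, and \eqref{green} with $f=u^2$.
\end{proof}

\subsection{Proof of the main results}
We may assume that $x=0$. Choose bounded smooth domains $D^1\subset D^2\subset\cdots$ containing $0$, with closures in $\Omega$ and with union $\Omega$. The functions $h_{D^j}(0,\cdot)$ decrease to $h_\Omega(0,\cdot)$, locally uniformly together with their derivatives. In particular $r_j:=r_{D^j}(0)\to r_\Omega(0)$. Let $\omega^j$ be the harmonic measure of $D^j$ at $0$. For subharmonic $f$ in $\Omega$, the integrals $\int f\,d\omega^j$ increase to $[f](0)$.

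\begin{proof}[Proof of Theorem~\ref{hardy}]
Lemma~\ref{rem} in $D^j$ gives
\[
r_j^2|\nabla u(0)|^2\le n\bigl([u^2](0)-u(0)^2\bigr),
\]
and \eqref{var} follows as $j\to\infty$.

Let $u>0$. The function $(\lambda,\mu)\mapsto\lambda^\beta\mu^{1-\beta}$ is concave for $\lambda,\mu>0$, so $h^\beta u^{1-\beta}$ is superharmonic. We may therefore use Lemma~\ref{weight} in $D^j$ with $w=u^{1-\beta}=u^{2-p}$. Since $p=1+\beta$,
\[
\Delta u^p=\beta(1+\beta)u^{\beta-1}|\nabla u|^2=\frac{2n}{(n-2)^2}\,\frac{|\nabla u|^2}w.
\]
By \eqref{wt} and \eqref{green},
\[
r_j^2|\nabla u(0)|^2\le(n-2)^2u(0)^{2-p}\Bigl(\int u^pd\omega^j-u(0)^p\Bigr),
\]
and \eqref{crit} follows.

Equality holds in \eqref{var} for $u(y)=y_1$ at the center of $\B^n$. The constant in \eqref{crit} is the best possible because \eqref{crit} implies \eqref{b2}, which is shown below to be sharp.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{real}]
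For $n=3$, Lemma~\ref{dim3} in $D^j$ gives $\|\nabla U(0)\|\le2/r_j$, and we obtain \eqref{three}. Taking $U=2u-1$ we obtain \eqref{b1} for $n=3$.

Let $n\ge4$. Since $\int|U|^2d\omega^j\le1$, we have $\sum_i[u_i^2]\le1$. Summing \eqref{var} over the components of $U$, we get
\begin{equation}\label{sum}
r_\Omega^2\|\nabla U\|^2\le n\sum_i\bigl([u_i^2]-u_i^2\bigr)\le n(1-|U|^2),
\end{equation}
which is \eqref{four}. If $0<u<1$, then $u$ is a harmonic majorant of $u^p$. So \eqref{crit} yields
\[
r_\Omega^2|\nabla u|^2\le(n-2)^2u^{2-\beta}(1-u^\beta).
\]
As $b^2=u^\beta$ and $|\nabla b|^2=(n-2)^{-2}u^{\beta-2}|\nabla u|^2$, this is \eqref{b2}. It implies \eqref{b1}.

We turn to sharpness. The inclusion $\B^n\to\B^m$, $m\ge n$, gives equality in \eqref{four} at $x=0$. Next let $\Omega=\{|x|>1\}$ and $u(x)=|x|^{2-n}$. Then $b=1/|x|$, and by \eqref{ball}
\[
r_\Omega|\nabla b|=1-|x|^{-2},\qquad\frac{r_\Omega|\nabla b|}{\sqrt{1-b^2}}=\sqrt{1-|x|^{-2}}.
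\]
Both expressions tend to $1$ as $|x|\to\infty$, so \eqref{b1} and \eqref{b2} are sharp. If $0<\alpha<1/(n-2)$, then $r_\Omega|\nabla u^\alpha|\to\infty$.

Finally, put $U=2u-1$ in the same example. For $n=3$ we have $r_\Omega|\nabla U|=2r_\Omega|\nabla b|\to2$. For $n=4$ we have $U=2b^2-1$, and
\[
\frac{r_\Omega|\nabla U|}{\sqrt{1-U^2}}=\frac{2r_\Omega|\nabla b|}{\sqrt{1-b^2}}\to2.
\]
So \eqref{three}, and \eqref{four} for $n=4$, are sharp for $m=1$, and hence for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equal}]
The mappings described in the theorem clearly give equality. Conversely, suppose that equality holds in \eqref{four} at $0$. Then $\nabla U(0)\ne0$, because $|U(0)|<1$. By \eqref{sum}, each $u_i$ gives equality in \eqref{var} at $0$, and $\sum_i[u_i^2](0)=1$.

Now let $h$, $G$, $t$, $r$ refer to $\Omega$, and define $E_\Omega(e)$ by \eqref{E}. By Fatou's lemma, $E_\Omega(e)\le\liminf_jE_{D^j}(e)$. So Lemma~\ref{rem} gives
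\[
(\partial_eu_i(0))^2\le n\bigl(r^{-2}-E_\Omega(e)\bigr)\bigl([u_i^2](0)-u_i(0)^2\bigr).
\]
It follows that $E_\Omega(e)=0$ whenever $e$ is the direction of a nonzero vector $\nabla u_i(0)$.

If $n\ge5$, then $\beta(1-\beta)>0$, and the first term in \eqref{E} shows that $\nabla h=0$ near $0$. If $n=4$, the second term shows that $y\wedge\nabla h\wedge e=0$ for two linearly independent vectors $e=e'$ and $e=e''$. For $y$ outside the plane spanned by $e'$ and $e''$, this forces $\nabla h(y)$ to be parallel to $y$. So $h$ is radial near $0$, and being harmonic it is constant there.

In both cases $h\equiv r^{2-n}$ in $\Omega$ by analyticity. Since $G=\Gamma-r^{2-n}$ is positive, $\Omega\subset B:=B(0,r)$. The function $G$ does not tend to zero at any point of $\partial\Omega\cap B$. So all these points are irregular, and by Kellogg's theorem they form a polar set. A relatively closed polar set does not disconnect $B$, and it is removable for bounded harmonic functions. Hence $B\setminus\Omega$ is polar and $U$ extends harmonically to $B$.

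Expand $U(ry)=\sum_{k\ge0}P_k(y)$ in homogeneous harmonic polynomials. With norms taken in $L^2$ of the normalized measure on $\partial\B^n$, we have
\[
r^2\|\nabla U(0)\|^2=n\|P_1\|^2,\qquad\sum_i\bigl([u_i^2](0)-u_i(0)^2\bigr)=\sum_{k\ge1}\|P_k\|^2.
\]
Thus equality in \eqref{sum} means that $U(ry)=a+Ay$ and that $|a+Ay|=1$ for $|y|=1$. The latter condition is equivalent to $A^Ta=0$ and $A^TA=(1-|a|^2)I$.
\end{proof}

\begin{remark}
The dimension four is exceptional: there equality in \eqref{var} occurs in many domains other than balls. Let $D\subset\R^4$ be bounded, smooth, simply connected, and invariant under rotations about the $y_1$--axis, with $0\in D$. Put $e=e_1$ and
\[
N=2h^{1/2}\,T_e(y,\nabla t)/|y|=2he+T_e(y,\nabla h).
\]
If $\rho$ is the distance to the axis, then $h=h(y_1,\rho)$. The field $N$ has the axial component $N_1=2h+y_1h_{y_1}+\rho h_\rho$ and the radial component $N_\rho=y_1h_\rho-\rho h_{y_1}$. A direct computation gives
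\[
\partial_\rho N_1-\partial_{y_1}N_\rho=\rho\,\Delta h=0,\qquad\dv N=0.
\]
So $N=\nabla u$ for a nonconstant harmonic function $u$. For this function \eqref{cs} with $w=1$ is an equality. Moreover $M=r^{-2}$ by \eqref{M}, because $\beta=1$ and $y\wedge\nabla t\wedge e=0$. Hence $u$ gives equality in \eqref{var} at $0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG}
D. H. Armitage and S. J. Gardiner, \textit{Classical potential theory}, Springer, London (2001).

\bibitem{BF}
C. Bandle and M. Flucher, \textit{Harmonic radius and concentration of energy; hyperbolic radius and Liouville's equations $\Delta U=e^U$ and $\Delta U=U^{(n+2)/(n-2)}$}, SIAM Rev. \textbf{38} (1996), 191--238.

\bibitem{BDS}
F. Brackx, R. Delanghe and F. Sommen, \textit{Clifford analysis}, Pitman, Boston (1982).

\bibitem{Chen}
H. Chen, \textit{The Schwarz--Pick lemma and Julia lemma for real planar harmonic mappings}, Sci. China Math. \textbf{56} (2013), 2327--2334.

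\bibitem{CH}
S. Chen and H. Hamada, \textit{Some sharp Schwarz--Pick type estimates and their applications of harmonic and pluriharmonic functions}, J. Funct. Anal. \textbf{282} (2022), 109254.

\bibitem{Col}
F. Colonna, \textit{The Bloch constant of bounded harmonic mappings}, Indiana Univ. Math. J. \textbf{38} (1989), 829--840.

\bibitem{Her}
J. Hersch, \textit{Transplantation harmonique, transplantation par modules, et th\'eor\`emes isop\'erim\'etriques}, Comment. Math. Helv. \textbf{44} (1969), 354--366.

\bibitem{Kal}
D. Kalaj, \textit{A proof of Khavinson's conjecture in $\mathbf{R}^4$}, Bull. Lond. Math. Soc. \textbf{49} (2017), 561--570.

\bibitem{KV}
D. Kalaj and M. Vuorinen, \textit{On harmonic functions and the Schwarz lemma}, Proc. Amer. Math. Soc. \textbf{140} (2012), 161--165.

\bibitem{Kh}
D. Khavinson, \textit{An extremal problem for harmonic functions in the ball}, Canad. Math. Bull. \textbf{35} (1992), 218--220.

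\bibitem{KM}
G. Kresin and V. Maz'ya, \textit{Optimal estimates for the gradient of harmonic functions in the multidimensional half-space}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 425--440.

\bibitem{KM2}
G. Kresin and V. Maz'ya, \textit{Optimal pointwise estimates for derivatives of solutions to Laplace, Lam\'e and Stokes equations}, arXiv:1310.6711.

\bibitem{Liu1}
C. Liu, \textit{A proof of the Khavinson conjecture}, Math. Ann. \textbf{380} (2021), 719--732; arXiv:1909.00635.

\bibitem{Liu2}
C. Liu, \textit{Schwarz--Pick lemma for harmonic functions}, Int. Math. Res. Not., doi:10.1093/imrn/rnab158; arXiv:2004.08894.

\bibitem{Mar}
M. Markovi\'c, \textit{Solution to the Khavinson problem near the boundary of the unit ball}, Constr. Approx. \textbf{45} (2017), 243--271.

\bibitem{Mel}
P. Melentijevi\'c, \textit{A proof of the Khavinson conjecture in $\mathbf{R}^3$}, Adv. Math. \textbf{352} (2019), 1044--1065.

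\bibitem{PW}
M. H. Protter and H. F. Weinberger, \textit{Maximum principles in differential equations}, Springer, New York (1984).

\bibitem{XYH}
Z. Xu, T. Yu and Q. Huo, \textit{Schwarz lemma for harmonic functions in the unit ball}, arXiv:2312.16404.

\end{thebibliography}
\end{document}
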